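\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand\bbC{\mathbb C}
\newcommand\bbE{\mathbb E}
\newcommand\bbP{\mathbb P}
\newcommand\bbQ{\mathbb Q}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\bbT{\mathbb T}
\newcommand\bbZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cV{\mathcal V}
\newcommand\bPsi{\mathbf\Psi}
\newcommand\Kt{\operatorname{K}}
\newcommand\Kc{\operatorname{K}_{\mathrm c}}
\newcommand\Hh{\operatorname{H}}
\newcommand\ind{\operatorname{ind}}
\newcommand\inda{\operatorname{ind}_{\mathrm a}}
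\newcommand\indt{\operatorname{ind}_{\mathrm t}}
\newcommand\Id{\operatorname{Id}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\Td{\operatorname{Td}}
\newcommand\SL{\operatorname{SL}}
\newcommand\op{\mathrm{op}}

\begin{document}

\title[Projective families: the full range of twistings]
{The index of projective families of elliptic operators: the full range of twistings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analytic and topological indices, in twisted K-theory, are shown to agree for the elliptic sections of an arbitrary bundle of pseudodifferential algebras. No condition is placed on the Dixmier-Douady class, and the transition maps may be Fourier integral operators, so there need be no fibration on which the operators act. The twistings which occur are then determined. They are the 3-classes of which a non-zero multiple is the product of a 1-class and a 2-class with coefficients in dual local systems of lattices. This answers the question, left open by Mathai and Melrose, of which classes are carried by small bundle gerbes. For each such twisting there is one compact fibration on which every element of the even twisted K-group is the index of a projective family of Dirac operators.
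\end{abstract}

\maketitle

\section*{Introduction}

A projective family of elliptic operators over a closed manifold $X$ is given locally by ordinary families, acting on a bundle of finite rank over a closed manifold, with identifications which satisfy the cocycle condition only up to scalars. The scalars define a class $\delta\in\Hh^3(X;\bbZ)$, the compact operators form an Azumaya bundle $\cA$ with Dixmier-Douady invariant $\delta$, and the index lies in the twisted K-group $\Kt^0(X;\cA)$. Mathai, Melrose and Singer identified this index with a topological push-forward, first for torsion $\delta$ in \cite{MMS1} and then in \cite{MMS2} for operators on the fibres of $\phi:Y\longrightarrow X$ when
\begin{equation}
\delta=\alpha\cup\beta,\quad \alpha\in\Hh^1(X;\bbZ),\quad
\beta\in\Hh^2(X;\bbZ),\quad \phi^*\beta=0.
\label{old}
\end{equation}

This hypothesis has since been relaxed. Benameur and Gorokhovsky \cite{BG} computed the Chern character of the index whenever $\phi^*\delta$ is torsion. Carrillo Rouse and Wang \cite{CRW} proved a K-theoretic index theorem for foliations with any twisting, using the tangent groupoid and symbols with values in the compact operators. Mathai and Melrose \cite{MM2} treated projective families on any compact fibration with $\phi^*\delta=0$, in which case $\delta$ is said to be carried by a \emph{small gerbe}. They showed that this includes the classes which become decomposable on a finite cover, and left open the question of which classes are so carried. Obstructions had been found by Murray and Stevenson \cite{MS}, for simply connected $X$, and by Roberts \cite{R}, for lifting gerbes.

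The most general notion of a projective family involves no fibration or foliation. It is a section of a bundle of filtered algebras modelled on the pseudodifferential operators on a closed manifold. The transition maps of such a bundle are conjugations by Fourier integral operators. These bundles were introduced in \cite{MM1}, where examples not arising from any fibration can be found. Here we prove three results in that generality.

The first, Theorem~\ref{index}, is the index theorem
\begin{equation}
\inda(P)=\indt([\sigma(P)])\in\Kt^0(X;\cA)
\label{first}
\end{equation}
for every elliptic section $P$ of every such bundle. The symbol is defined on a bundle of symplectic cones $\pi:\Sigma\longrightarrow X$. The Gaussian wave packets centred at the points of $\Sigma$ form a twisted vector bundle, on which the symbol acts, and $\indt$ is the push-forward of the resulting class under $\pi$.

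The second, Theorem~\ref{classes}, gives the exact scope of the theory. A class $\delta$ belongs to a bundle of pseudodifferential algebras if and only if it is carried by a small gerbe, and this happens if and only if
\begin{equation}
m\delta=\langle\alpha\cup\beta\rangle,\quad
\alpha\in\Hh^1(X;\cL^*),\quad\beta\in\Hh^2(X;\cL),
\label{new}
\end{equation}
for an integer $m\ge1$ and a local system $\cL$ of free abelian groups of finite rank. The brackets denote the pairing of the coefficients. Condition \eqref{new} holds for some classes of infinite order which are not decomposable on any finite cover, and it fails for some classes on aspherical manifolds. It also fails for the twistings of infinite order on a compact semisimple Lie group, whose exclusion was anticipated in \cite{MM1}.

The third, Theorem~\ref{onto}, is that under \eqref{new} there is a single compact fibration on which the indices of projective families of Dirac operators exhaust $\Kt^0(X;\cA)$. So for a given twisting either there is no projective family at all, or every twisted K-class is an index.

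The proof of \eqref{first} reduces to the index of one family, parametrized by the symbol space, whose symbol is the class of the diagonal. This use of duality is familiar from bivariant K-theory \cite{CS,Ka}. The family is a microlocal form of the Bott operator, cf.~\cite[\S19.2]{Ho}, and is analysed by localization in the manner of Witten, using defect measures \cite{Ge} and wave packets \cite{CF}. The closest earlier results in which contact transformations appear as transition maps are the untwisted index theorems for Toeplitz families of Cren and Rezaei \cite{CR} and of Deeley, Goffeng, Masters and Rezaei \cite{DGMR}; they are not used here. The necessity of \eqref{new} starts from the nilpotence of a transgressive class on the fibre, an idea which goes back to Gottlieb and which also lies behind \cite{MS}. The fibration in the third result is a smooth substitute for Milnor's join, in the spirit of the fibre smoothing of Casson and Gottlieb \cite{CG}.

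Bundles of pseudodifferential algebras are described in \S\ref{S.bundles} and their analytic index in \S\ref{S.analytic}. The family associated to the diagonal is studied in \S\ref{S.Bott}, and its null space is compared with wave packets in \S\ref{S.packets}. The topological index is defined in \S\ref{S.top} and the index theorem, with its cohomological form, is proved in \S\ref{S.index}. The characterization \eqref{new} occupies \S\ref{S.DD} and surjectivity is proved in \S\ref{S.onto}. Appendix~\ref{A.Snaith} supplies a representation of twisted K-classes needed there, and Appendix~\ref{A.examples} contains the examples.

\section{Bundles of pseudodifferential algebras}\label{S.bundles}

Throughout, $X$ is a closed connected manifold and all operators are classical. A \emph{bundle of pseudodifferential algebras}, as in \cite{MM1}, is specified by the following.
\begin{itemize}
\item A closed manifold $Z$ of dimension $n\ge1$, with a smooth positive density, and a Hermitian bundle $V$ of rank $r\ge1$ over it. We set $H=L^2(Z;V)$.
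\item A finite open cover $\{U_i\}$ of $X$.
\item Invertible Fourier integral operators $F_{ij}(x)$ of order $0$ on sections of $V$, associated to homogeneous canonical diffeomorphisms $\chi_{ij}(x)$ of $T^*Z\setminus0$. They depend smoothly on $x\in U_i\cap U_j$ and satisfy
\begin{equation}
F_{ij}F_{jk}=c_{ijk}F_{ik},\quad c_{ijk}(x)\in\bbC^*.
\label{cocycle}
\end{equation}
\end{itemize}
Conjugation by the $F_{ij}$ patches the spaces $U_i\times\Psi^\ell(Z;V)$ to bundles $\bPsi^\ell$, and the compact operators on $H$ to an Azumaya bundle $\cA$. Its Dixmier-Douady class $\delta$ is the class of $c_{ijk}$.

We may, and do, take the $F_{ij}$ to be unitary. Indeed $\log|c_{ijk}|$ is a coboundary, so after rescaling $|c_{ijk}|=1$. For a partition of unity $\rho_j$ the positive invertible pseudodifferential operators $h_i=\sum_j\rho_jF_{ji}^*F_{ji}$ then satisfy $F_{ij}^*h_iF_{ij}=h_j$, and $F_{ij}$ can be replaced by $h_i^{1/2}F_{ij}h_j^{-1/2}$.

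The $\chi_{ij}$ form a cocycle and so define a bundle of symplectic cones
\[
\pi:\Sigma\longrightarrow X
\]
with fibre $T^*Z\setminus0$. Fix a smooth function $\lambda>0$ on $\Sigma$, homogeneous of degree one, and set $S=\{\lambda=1\}$, so that $\Sigma=S\times(0,\infty)$. Using a partition of unity, fix also a positive invertible section $Q$ of $\bPsi^1$ with symbol $\lambda$. By Egorov's theorem the local bundles $\End V$ patch to a bundle of matrix algebras $\cE$ over $S$, and hence over $\Sigma$, in which principal symbols take their values. Pull-backs of bundles will usually be left implicit.

\begin{definition}
A \emph{twisted bundle} over a space $f:M\longrightarrow X$ consists of Hermitian bundles over the sets $f^{-1}(U_i)$, with unitary identifications $u_{ij}$ on the overlaps such that $u_{ij}u_{jk}=c_{ijk}u_{ik}$.
\end{definition}

A twisted line bundle exists exactly when $f^*\delta=0$. The homomorphisms between two twisted bundles form an ordinary bundle. In particular a twisted bundle $L$ of finite rank gives a map $\eta\longmapsto\eta\cdot[L]$ from $\Kc^*(M)$ to $\Kc^*(M;\cA)$. For the same reason the compact operators on any two twisted Hilbert bundles over $X$ are canonically Morita equivalent, so $\Kt^0(X;\cA)$ depends only on the cocycle $c_{ijk}$.

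A fibration of closed manifolds $\phi:Y\longrightarrow X$ with a twisted bundle $V$ over $Y$ gives data \eqref{cocycle} in which the $F_{ij}$ are induced by bundle maps. We call this the \emph{geometric case}; here $\Sigma=T^*(Y/X)\setminus0$. The families of \cite{MMS2} have $V=K\otimes E$, with $E$ an ordinary bundle and $K$ a twisted line bundle, the primitive line bundle of that paper being $K\boxtimes K^*$.

\section{Analytic index}\label{S.analytic}

Completing $\bPsi^0$ in norm gives the exact sequence
\begin{equation}
0\longrightarrow C(X;\cA)\longrightarrow C(X;\overline{\bPsi^0})
\longrightarrow C(S;\cE)\longrightarrow0.
\label{extension}
\end{equation}
If $a$ is an invertible matrix over $C(S;\cE)$ then $\lambda a-1$ is invertible outside a compact subset of $\Sigma$. We normalize the suspension isomorphism by
\begin{equation}
\Kt_1(C(S;\cE))\ni[a]\longmapsto[\lambda a-1]\in\Kc^0(\Sigma;\cE).
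\label{suspension}
\end{equation}
The boundary map of \eqref{extension} then becomes the analytic index
\[
\inda:\Kc^0(\Sigma;\cE)\longrightarrow\Kt^0(X;\cA).
\]
A \emph{projective family of elliptic operators} is a square matrix $P$ of sections of $\bPsi^\ell$ with invertible principal symbol. The restriction of the symbol to $S$ defines $[\sigma(P)]\in\Kc^0(\Sigma;\cE)$, and $\inda(P)=\inda([\sigma(P)])$. This is the usual class constructed from a parametrix, as in \cite[\S5]{MMS2}. If $P$ is everywhere surjective it is the class of the projection onto the null space.

We need the same map with parameters. For a manifold $M\longrightarrow X$ and a bundle of matrix algebras $\cB$ over $M$, lift \eqref{extension} to $M$, tensor with $\cB$ and take sections vanishing at infinity. The boundary map is now
\[
\ind_M:\Kc^0(M\times_X\Sigma;\cB\boxtimes\cE)\longrightarrow\Kc^0(M;\cB\otimes\cA).
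\]

\begin{lemma}\label{natural}
The maps $\ind_M$ commute with extension from open subsets of $M$, with Morita equivalences of $\cB$ and with the Thom isomorphisms of complex vector bundles over $M$. If $M$ is compact, $M'\longrightarrow M$ is a fibration and $\xi\in\Kc^0(M';\cB')$, then $\ind_{M'}(\xi\cdot\eta)=\xi\cdot\ind_M(\eta)$.
\end{lemma}

\begin{proof}
The first statement is the naturality of the boundary map. The sequence \eqref{extension} is a product over each $U_i$, so a partition of unity gives it a completely positive $C(X)$-linear splitting. Thus $\ind_M$ is the product with the lift to $M$ of a fixed even class in Kasparov's bivariant K-theory over $X$. The other operations are products with even bivariant classes over $M$, and external products over $M$ commute \cite[\S2]{Ka}.
\end{proof}

\section{The Bott family}\label{S.Bott}

Let $W=T(\Sigma/X)$ and write $\{f,g\}=\partial_\zeta f\cdot\partial_zg-\partial_zf\cdot\partial_\zeta g$ for the fibrewise Poisson bracket. Give $W$ a compatible Hermitian structure, with the convention that the coordinates in a unitary basis are of the form $w_k=z_k+i\zeta_k$ for linear symplectic coordinates $(z,\zeta)$. Thus
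\begin{equation}
\{w_j,w_k\}=0,\quad\{w_j,\bar w_k\}=2i\delta_{jk}.
\label{brackets}
\end{equation}
Along $S$ the radial vector field $R$ and the Hamilton field of $\lambda$ have symplectic product $\pm1$, and the symplectic complement of their span is tangent to $S$. So we can arrange that $R$ is a unit normal to $T(S/X)$.

For $w\in W$ let $c(w)$ be the sum of exterior multiplication by $w$ and its adjoint. Then $c(w)^2=|w|^2$, and $c:\Lambda^{\mathrm{even}}W\longrightarrow\Lambda^{\mathrm{odd}}W$ represents the Thom class. The same convention is used for all complex bundles.

For $p\in S$ the algebra $\cE_p^{\op}\otimes\cE_p$ is locally $\End(V^*\otimes V)$, and the orthogonal projection onto the line spanned by $\Id\in V^*\otimes V$ is invariantly defined. For small $s_0>0$ extend it to a smooth family of orthogonal projections of rank one
\[
e=e_p(q)\in\cE^{\op}_p\otimes\cE_q,\quad p,q\in S_x,\ d(p,q)<2s_0,
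\]
where $2s_0$ is less than the injectivity radius of the fibres. Choose a smooth non-decreasing function $\theta$ with $\theta(s)=s$ near $0$ and $\theta(s)=\pi$ for $s\ge s_0$. Define $w_p:S_x\longrightarrow W_p$ by
\[
w_p(\exp_pv)=\cos\theta(|v|)\,R_p+\sin\theta(|v|)\,v/|v|,\quad|v|\le s_0,
\]
and $w_p=-R_p$ elsewhere. Extend $e$ and $w_p$ to be homogeneous in $q$ of degrees $0$ and $1$. Then $|w_p|=\lambda$, the only solution of $w_p(q)=R_p$ in $\Sigma_x$ is $q=p$, and the differential of $w_p$ there is the identity of $W_p$. The symbol
\[
b=w_pe-\lambda R_p(1-e)
\]
equals $-\lambda R_p$ where $d(p,q)\ge s_0$, so it extends smoothly to all of $\Sigma_x$. Quantize it to a smooth family $B_p\in W_p\otimes\cE_p^{\op}\otimes\bPsi^1_x$.

In a unitary basis of $W_p$ let $B_k$, $b_k$ and $R_k$ be the components and $\varepsilon_k$ the exterior multiplications. For $\tau>0$ set
\begin{equation}
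D=D_{p,\tau}=\sum_{k=1}^n(A_k\varepsilon_k+A_k^*\varepsilon_k^*),\quad A_k=B_k-\tau R_k.
\label{Dirac}
\end{equation}
This is independent of the basis. It is self-adjoint and odd, and it is elliptic since its symbol
\[
c(b)=c(w_p)e-\lambda c(R_p)(1-e)
\]
has square $\lambda^2$. Let $D^+$ be its restriction to even forms.

The family $c(R_p)D^+$, parametrized by $p\in S$, has symbol $\lambda\gamma$, where $\gamma=c(R_p)c(b)/\lambda$ is unitary. Let
\[
\Theta\in\Kc^0(S\times_X\Sigma;\cE^{\op}\boxtimes\cE)
\]
be its symbol class. By \eqref{suspension} it is represented by
\begin{equation}
c(R_p)(\lambda\gamma-1)=c(w_p-R_p)e-(\lambda+1)c(R_p)(1-e).
\label{Theta}
\end{equation}
This is invertible except at $q=p$, and the second term is invertible on the range of $1-e$. So $\Theta$ is the Thom class of the submanifold $\{q=p\}$, whose normal bundle is $W$, with coefficient $[e]$.

\begin{proposition}\label{gap}
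For $\tau$ sufficiently large and all $p\in S$,
\begin{equation}
\|D_{p,\tau}u\|^2\ge\tau\|u\|^2\quad\text{for all smooth $u$ of odd degree.}
\label{estimate}
\end{equation}
Then $D^+_{p,\tau}$ is surjective and has a one-dimensional null space.
\end{proposition}

\begin{proof}
The anticommutation relations give $D^2=\sum_kA_k^*A_k+N$, where
\[
N=\sum_{j,k}[B_j,B_k^*]\varepsilon_j\varepsilon_k^*
+\sum_{j<k}\big([B_j,B_k]\varepsilon_j\varepsilon_k+[B_j^*,B_k^*]\varepsilon_j^*\varepsilon_k^*\big).
\]
This does not depend on $\tau$, and it has order one because the $b_j$ and $b_k^*$ all commute.

Suppose that two first order operators have principal symbols $t=fe+g(1-e)$ and $t'=f'e+g'(1-e)$, with scalar $f,g,f',g'$, and have terms $t_0$, $t_0'$ of degree zero in local coordinates. Their commutator has symbol
\[
-i(\partial_\zeta t\cdot\partial_zt'-\partial_\zeta t'\cdot\partial_zt)+[t,t_0']+[t_0,t'].
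\]
Multiply on both sides by $e$. The last two terms vanish. In the others substitute $dt=df\,e+dg\,(1-e)+(f-g)\,de$, and likewise for $t'$. The terms linear in $de$ vanish since $e(de)e=0$, and the quadratic terms cancel. What remains is $-i\{f,f'\}e$. Hence, by \eqref{brackets},
\begin{equation}
e\,\sigma(N)\,e=2\sum_k\varepsilon_k\varepsilon_k^*\,e\ \ge\ 2e
\quad\text{at $q=p$, on forms of odd degree.}
\label{number}
\end{equation}

If \eqref{estimate} fails there are $p_m\to p$, $\tau_m\to\infty$ and odd $u_m$ of norm one with $\|D_{p_m,\tau_m}u_m\|^2<\tau_m$. Work in local trivializations near $p$, a subscript $m$ indicating the value of a family at $p_m$. On odd forms write $c(R)D=GQ-\tau$, where $G$ is of order zero, is independent of $\tau$ and has the unitary symbol $\gamma$. Then $G_mQ_mu_m=\tau_mu_m+O(\tau_m^{1/2})$ in $L^2$. Pairing with a fixed smooth section shows that $u_m\to0$ weakly. Applying $G_m^*$, and noting that $(G^*G-1)Q$ is bounded, gives
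\begin{equation}
\tau_m^{-1}Q_mu_m=G_m^*u_m+o(1).
\label{frequency}
\end{equation}

After passing to a subsequence, $\langle Tu_m,u_m\rangle$ converges for every $T$ in the separable $C^*$ algebra generated by the operators of order zero. The limit vanishes for compact $T$, so it is $\mu(\sigma(T))$ for a state $\mu$ on the continuous symbols over $S_x$, $x=\pi(p)$. If $T$ is of order zero with symbol $t$ then $T^*QT-T^*TQ$ is bounded, so by \eqref{frequency}
\[
0\le\tau_m^{-1}\langle T^*Q_mTu_m,u_m\rangle\longrightarrow\mu(t^*t\gamma^*).
\]
Let $\nu$ be the probability measure on the unit circle obtained by restricting $\mu$ to functions of $\gamma$. Taking for $t$ the trigonometric polynomials in $\gamma$ shows that $\bar z\,d\nu(z)$ is a positive measure. So $\nu$ is concentrated at $1$, and $\mu(\kappa)=0$ where
\[
\kappa=(\gamma-1)^*(\gamma-1)=|w_p-R_p|^2e+4(1-e).
\]
The quadratic form of $\kappa$ vanishes only at $q=p$, on the range of $e$. By \eqref{number} and compactness there is a constant $C$ with $\sigma(N)+C\kappa\ge3/2$ on $S_x$. Hence $\mu(\sigma(N))\ge3/2$.

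On the other hand \eqref{frequency} gives
\[
1>\tau_m^{-1}\langle N_mu_m,u_m\rangle
=\langle N_mQ_m^{-1}\tau_m^{-1}Q_mu_m,u_m\rangle
\longrightarrow\mu(\sigma(N)\gamma^*).
\]
The limit equals $\mu(\sigma(N))$ by the Cauchy-Schwarz inequality, since $\mu(\kappa)=0$. This contradiction proves \eqref{estimate}, and with it the surjectivity of $D^+$.

For fixed $p$, \eqref{Theta} shows that the symbol class of $D^+$ in $\Kc^0(T^*Z)$ is the extension of a generator of the K-theory of a ball about $p$. By the Atiyah-Singer theorem \cite{AS} the index is $\pm1$. There is no cokernel, so the null space is a line.
\end{proof}

\section{Wave packets}\label{S.packets}

Fix one of the trivializations, so that $p\in S$ becomes a point $(z_0,\zeta_0)\in T^*Z\setminus0$. The common null space in $W_p\otimes_{\bbR}\bbC$ of the coordinates $w_k$ in \eqref{brackets} is a positive Lagrangian subspace. In local coordinates on $Z$ it is therefore the graph $\dot\zeta=\Gamma\dot z$ of a symmetric matrix with $\operatorname{Im}\Gamma>0$. Set
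\[
\varphi(z)=\zeta_0\cdot(z-z_0)+\tfrac12\Gamma(z-z_0)\cdot(z-z_0).
\]
A \emph{wave packet} at $p$ is
\begin{equation}
\psi_{p,\tau}=C_\tau e^{i\tau\varphi(z)}v(z)\in V_{z_0}^*\otimes H,
\label{packet}
\end{equation}
where $v$ is a smooth section of $V_{z_0}^*\otimes V$ supported near $z_0$, with $v(z_0)=\Id$, and $C_\tau>0$ makes the norm one. Another choice of $v$, or of coordinates, changes $\psi_{p,\tau}$ by $O(\tau^{-1/2})$, since it affects only the first order terms of $v$ and the third order terms of $\varphi$. All such estimates are locally uniform in $p$.

\begin{proposition}\label{vacuum}
For large $\tau$ there are projections of rank one $\Pi_\tau\in C(S;\cE^{\op}\otimes\cA)$, continuous in $\tau$, which in every trivialization are within $O(\tau^{-1/2})$ of the projection onto $\psi_{p,\tau}$. This property fixes their class $[\Pi]\in\Kt^0(S;\cE^{\op}\otimes\cA)$, and
\begin{equation}
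\ind_S(\Theta)=[\Pi].
\label{local}
\end{equation}
\end{proposition}

\begin{proof}
For a symbol $t$ let $t^{[1]}$ be its Taylor polynomial of degree one at $p$. If $T$ has order one and principal symbol $t$ then
\begin{equation}
T\psi_{p,\tau}=\tau\,t^{[1]}(z,d\varphi(z))\psi_{p,\tau}+O(1)\quad\text{in }L^2.
\label{expansion}
\end{equation}
To see this substitute $z=z_0+\tau^{-1/2}y$ and $\zeta=\tau\zeta_0+\tau^{1/2}\eta$. The packets become a bounded set of Schwartz functions of $y$. The difference between the full symbol of $T$ and $\tau t^{[1]}(z,\zeta/\tau)$, and each of its derivatives, becomes polynomially bounded in $(y,\eta)$ uniformly in $\tau$, so it contributes $O(1)$. Finally $\tau t^{[1]}(z,\zeta/\tau)$ is the symbol of a first order differential operator, for which \eqref{expansion} is immediate.

Now take $v(z)=e^{[1]}(z,d\varphi(z))\Id$ near $z_0$. We have $(b-R_p)e=(w_p-R_p)e$. Also $w_p-R_p$ vanishes at $p$ and its differential annihilates the graph of $\Gamma$. Therefore
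\[
(b-R_p)^{[1]}(z,d\varphi(z))\,v(z)=O(|z-z_0|^2),
\]
and \eqref{expansion} gives $A_k\psi_{p,\tau}=O(1)$. So $D^+\psi_{p,\tau}=O(1)$ when the packet is regarded as a form of degree zero. The non-zero spectrum of $D^2$ is the same on even and on odd forms, so by \eqref{estimate} it lies in $[\tau,\infty)$. Hence $\psi_{p,\tau}$ is within $O(\tau^{-1/2})$ of the null space of $D^+$.

These null spaces are lines depending continuously on $(p,\tau)$. For large $\tau$ they therefore project isomorphically to lines in the forms of degree zero. Let $\Pi_\tau$ be the orthogonal projection onto the image. It is globally defined, because $D$ is, and it is equivalent to the projection onto the null space. This gives \eqref{local}. Two families with the stated property are at distance less than one for large $\tau$, so they are equivalent.
\end{proof}

The range of $\Pi_\tau$ at $p$ is spanned by a linear map $V_{z_0}\longrightarrow H$. It is injective, since $r\psi_{p,\tau}^*\psi_{p,\tau}\to\Id$. The images $\cV_p\subset H$ of these maps are carried to each other by the $F_{ij}$. So they form a twisted bundle $\cV$ of rank $r$ over $S$, and conjugation by the spanning map identifies $\cE$ with $\End\cV$. The determinant of $\cV$ is a line bundle twisted by $c_{ijk}^r$, which proves the following.

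\begin{corollary}\label{torsion}
The pull-back of $r\delta$ to $S$ vanishes.
\end{corollary}

Note that $\cV$ is a symbolic object. Over $U_i$ it is identified with $V$ through the packets $\psi^i$ of that trivialization, and its transition maps are then $r(\psi^i)^*F_{ij}\psi^j+O(\tau^{-1/2})$. The packets tend weakly to zero, so the lower order terms of $F_{ij}$ contribute $o(1)$. The choices of $\lambda$ and of the Hermitian structure can be joined by paths and so do not affect the isomorphism class. In the geometric case $F_{ij}$ carries packets to packets, and $\cV$ is just the lift of $V$ to $S$.

\section{The topological index}\label{S.top}

Since $\cE\otimes\cE^{\op}=\End\cE$ is Morita trivial, the product with $[\Pi]$ is a map
\[
\Kc^0(\Sigma;\cE)\ni\xi\longmapsto\xi\cdot[\Pi]\in\Kc^0(\Sigma;\cA).
\]
It amounts to letting a symbol act on the twisted bundle $\cV$.

Embed $\Sigma$ over $X$ in $X\times\bbC^d$, with $d$ so large that the normal bundle is a complex complement to $W$. The Thom isomorphism, extension from a tubular neighbourhood and the inverse of Bott periodicity compose to the Gysin map
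\[
\pi_!:\Kc^0(\Sigma;\cA)\longrightarrow\Kt^0(X;\cA).
\]
Such maps are independent of the embedding and are functorial for K-oriented maps, in twisted as in ordinary K-theory \cite{CW,CRW}.

\begin{definition}
The \emph{topological index} of $\xi\in\Kc^0(\Sigma;\cE)$ is $\indt(\xi)=\pi_!(\xi\cdot[\Pi])$.
\end{definition}

In the geometric case $\lambda a-1$ extends invertibly across the zero section and represents the usual symbol class on $T^*(Y/X)$. Since $\cV=V$, the definition then reduces to that of \cite{MMS2}.

\section{The index theorem}\label{S.index}

\begin{theorem}\label{index}
For any bundle of pseudodifferential algebras over $X$ and any projective family $P$ of elliptic operators in it,
\[
\inda(P)=\indt([\sigma(P)])\in\Kt^0(X;\cA).
\]
\end{theorem}

\begin{proof}
Let $\xi\in\Kc^0(\Sigma;\cE)$. Taking the product over $S$, and removing the factor $\cE\otimes\cE^{\op}$ in the first variable, gives
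\[
\xi\cdot\Theta\in\Kc^0(\Sigma\times_X\Sigma;\pi_2^*\cE),
\]
where $\pi_2$ is the projection onto the second factor. The product with $[e]$ leaves $\xi$ unchanged, since the range of $e$ on the diagonal is the trivial line $\bbC\Id$. So by \eqref{Theta} the class $\xi\cdot\Theta$ is the push-forward of $\xi$ under the embedding $s_0$, where
\[
s_t(p,\lambda)=\big((p,\lambda),(p,\lambda^t)\big),\quad p\in S,\ 0\le t\le1.
\]
The $s_t$ are all sections of the first projection, with normal bundle $W$ in the second variable, and $s_1$ is the diagonal $\Delta$. Thus $\xi\cdot\Theta=\Delta_!\xi$.

The identifications of the normal bundle of $\Delta$ with $W$ in the first and in the second variable differ by $-1$. This is homotopic to the identity through unitary maps, so the two Thom classes agree. Since $\Delta$ is also a section of $\pi_2$, it follows that $(\pi_2)_!\Delta_!\xi=\xi$.

Construct $(\pi_2)_!$ from the embedding of the first factor in $X\times\bbC^d$. By Lemma~\ref{natural} each of its three steps commutes with the index maps, so $\inda\circ(\pi_2)_!=\pi_!\circ\ind_\Sigma$. Using the last part of that lemma, and then \eqref{local},
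\[
\inda(\xi)=\inda\big((\pi_2)_!(\xi\cdot\Theta)\big)
=\pi_!\ind_\Sigma(\xi\cdot\Theta)
=\pi_!\big(\xi\cdot\ind_S(\Theta)\big)
=\pi_!(\xi\cdot[\Pi]).\qedhere
\]
\end{proof}

In the geometric case an operator may also act between two different bundles $E_\pm$. Its product, as in \cite{AS}, with an operator of index one on the circle has the same indices and acts on the single bundle $E_+\oplus E_-$. In this way Theorem~\ref{index} includes the index theorem of \cite{MMS2}.

\begin{corollary}
With the fibres of $\Sigma$ given the complex orientation of $W$, the twisted Chern character of the index is
\[
\Ch_{\cA}(\inda(P))=(-1)^n\pi_*\big\{\Td(\overline W)\wedge\Ch_{\cA}([\sigma(P)]\cdot[\Pi])\big\}.
\]
\end{corollary}

\begin{proof}
The twisted Chern character is natural and is a module map over the ordinary one \cite[\S10]{MMS2}. Our Thom class, for a bundle with Chern roots $y_j$, has Chern character $\prod_j(1-e^{y_j})/y_j$ times the cohomological Thom class. Apply this to $\bbC^d$ and to the complement of $W$. The ratio of the two factors is $\prod_kx_k/(1-e^{x_k})=(-1)^n\Td(\overline W)$, where the $x_k$ are the Chern roots of $W$.
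\end{proof}

\section{The Dixmier-Douady class}\label{S.DD}

Call a local system of finite-dimensional rational vector spaces over $X$ \emph{integral} if its monodromy preserves a lattice. Sums, tensor products, duals and quotients of integral systems are integral. Since $X$ is compact, each cohomology class with coefficients in an integral system has a non-zero multiple which comes from the lattice.

\begin{lemma}\label{efface}
\textup{(a)} Let $h:A\otimes B\longrightarrow C$ be a map of integral systems, $\alpha\in\Hh^1(X;A)$ and $\beta\in\Hh^2(X;B)$. Then $h(\alpha\cup\beta)$ is annihilated by an injection of $C$ into an integral system.

\textup{(b)} If the rational image of $\delta\in\Hh^3(X;\bbZ)$ is annihilated by an injection of $\bbQ$ into an integral system, then $\delta$ satisfies \eqref{new}.
\end{lemma}

\begin{proof}
(a) The class $\alpha$ defines an extension $0\to A\to A'\to\bbQ\to0$ and vanishes in $\Hh^1(X;A')$. Replacing $\alpha$ by a non-zero multiple does not change the isomorphism class of $A'$, so $A'$ is integral. Let $C'$ be the push-out of $h$ and the injection $A\otimes B\longrightarrow A'\otimes B$. It is a quotient of $C\oplus(A'\otimes B)$, so is integral, and $C$ injects into it. The map $A\otimes B\longrightarrow C'$ factors through $A'\otimes B$, where $\alpha\cup\beta$ vanishes.

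(b) Complete the injection to an exact sequence $0\to\bbQ\to C\to B\to0$. The rational image of $\delta$ is then the image of some $\beta\in\Hh^2(X;B)$ under the connecting homomorphism. Up to sign this homomorphism is the product with the class of the extension in $\Hh^1(X;B^*)$. Choose an invariant lattice $\cL\subset B$, clear denominators and multiply by the order of the torsion subgroup of $\Hh^3(X;\bbZ)$.
\end{proof}

\begin{theorem}\label{classes}
For $\delta\in\Hh^3(X;\bbZ)$ the following are equivalent.
\begin{enumerate}
\item There is a fibration $\phi:Y\longrightarrow X$, with closed connected fibres, such that $\phi^*\delta=0$. That is, $\delta$ is carried by a small gerbe.
\item $\delta$ is the Dixmier-Douady class of a bundle of pseudodifferential algebras.
\item There is a fibration $\phi:Y\longrightarrow X$, with closed non-empty fibres, such that $\phi^*\delta$ is torsion.
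\item $\delta$ satisfies \eqref{new}.
\end{enumerate}
\end{theorem}

\begin{proof}
Given (1), a twisted line bundle over $Y\times\bbS^1$ defines a geometric bundle of algebras, so (2) holds. Corollary~\ref{torsion} shows that (2) implies (3), with $Y=S$.

Assume (3). The rational cohomology groups $\cH^q$ of the fibres are integral systems. For any rational local system $A$ the Leray spectral sequence for $\Hh^*(Y;\phi^*A)$ has
\[
E_2^{p,q}(A)=\Hh^p(X;A\otimes\cH^q).
\]
A pairing of coefficients induces a pairing of these spectral sequences, for which the differentials satisfy the Leibniz rule \cite[Chapter IV]{Br}.

First take $A=\bbQ$. The image of $\delta$ in $E_2^{3,0}$ vanishes in $E_\infty^{3,0}=E_4^{3,0}$. So its class in $E_3^{3,0}$ is $d_3\omega$ for some $\omega\in E_3^{0,2}$, which is a flat section of $\cH^2$, possibly zero. The fibres have finite dimension, so there is a least $k\ge1$ with $\omega^k=0$. Then
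\[
0=d_3(\omega^k)=k\,\omega^{k-1}\delta\quad\text{in }E_3^{3,2k-2}.
\]
With $q=2k-1$ this means that
\begin{equation}
\omega^{k-1}\delta=d_2a\quad\text{in }\Hh^3(X;\cH^{q-1}),
\quad\text{for some }a\in E_2^{1,q}=\Hh^1(X;\cH^q).
\label{dtwo}
\end{equation}

Next we factor $a$. Let $a'=a\otimes1\in E_2^{1,0}(\cH^q)$, and let $\iota\in E_2^{0,q}((\cH^q)^*)$ be the identity of $\cH^q$. Under the pairing of $\cH^q$ with its dual, $a=\pm a'\cdot\iota$. Now $d_2a'=0$, since $a'$ lies in the bottom row, so
\[
d_2a=\pm\langle a\cup d_2\iota\rangle,\quad
d_2\iota\in\Hh^2(X;\Hom(\cH^q,\cH^{q-1})).
\]
By Lemma~\ref{efface}(a) the class \eqref{dtwo} is therefore annihilated by an injection of $\cH^{q-1}$ into an integral system $C$. The flat section $\omega^{k-1}$ is non-zero and $X$ is connected, so it defines an injection $\bbQ\longrightarrow\cH^{q-1}$. The composite $\bbQ\longrightarrow C$ annihilates $\delta$, and Lemma~\ref{efface}(b) gives (4).

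Finally assume (4). Let $\bbT_{\cL}=(\cL\otimes\bbR)/\cL$, a flat bundle of tori. The exponential sequence identifies $\Hh^2(X;\cL)$ with the isomorphism classes of smooth principal homogeneous spaces for $\bbT_{\cL}$. Let $Y_1\longrightarrow X$ be the one corresponding to $\beta$. Its lift to $Y_1$ has the diagonal as a section, so $\beta$ lifts to zero and $\delta$ lifts to a torsion class. By Serre's theorem \cite[Th\'eor\`eme 1.6]{Gr}, a torsion 3-class on a finite complex is the Dixmier-Douady class of a bundle of finite-dimensional complex projective spaces. Let $Y\longrightarrow Y_1$ be a smooth such bundle for the lift of $\delta$. Its tautological line is a twisted line bundle, so $\delta$ lifts to zero on $Y$. The proper submersion $Y\longrightarrow X$ is a fibration with connected fibres, which proves (1).
\end{proof}

\begin{corollary}\label{rigid}
Suppose that $\Hh^1(\pi_1(X);A)=0$ for every finite-dimensional rational representation $A$, as is the case when $\pi_1(X)$ is finite. Then every bundle of pseudodifferential algebras over $X$ has torsion Dixmier-Douady class.
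\end{corollary}

\section{The range of the index map}\label{S.onto}

Fix a class $\delta$ satisfying \eqref{new} and a unitary cocycle $c_{ijk}$ representing it on a good cover. By a \emph{model} $(Y,K)$ we mean a fibration over $X$ with closed connected fibres together with a twisted line bundle. One model, $(Y_0,K_0)$, exists by Theorem~\ref{classes}. A twisted line bundle $L$ over a manifold $f:M\longrightarrow X$, with $f$ smooth, is \emph{induced} from $(Y,K)$ if $L\cong g^*K$ for a continuous map $g:M\longrightarrow Y$ over $X$. Such a map is a section of $f^*Y$, so it can be taken to be smooth.

\begin{lemma}\label{glue}
For any two models $(Y_1,K_1)$ and $(Y_2,K_2)$ there is a model $(Y,K)$ with the following property. If $M=M_1\cup M_2$ is an open cover and $L|_{M_a}$ is induced from $(Y_a,K_a)$ for $a=1,2$, then $L$ is induced from $(Y,K)$.
\end{lemma}

\begin{proof}
Let $C$ be the unit circle bundle of the ordinary line bundle $\Hom(K_1,K_2)$ over $Y_1\times_XY_2$, with projections $p_a:C\longrightarrow Y_a$. There is a tautological isomorphism $p_1^*K_1\cong p_2^*K_2$. It defines a twisted line bundle $K_T$ on the double mapping cylinder
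\[
T=Y_1\cup_{p_1}(C\times[0,1])\cup_{p_2}Y_2.
\]
Unitary isomorphisms $L\cong g_a^*K_a$ over $M_a$ give a map $h:M_1\cap M_2\longrightarrow C$ with $p_ah=g_a$. Choose $t:M\longrightarrow[0,1]$ equal to $0$ near $M\setminus M_2$ and to $1$ near $M\setminus M_1$. Then $g_1$, $(h,t)$ and $g_2$ combine to a map $M\longrightarrow T$ over $X$ which pulls $K_T$ back to $L$. So it suffices to find a model $(Y,K)$ and a map $T\longrightarrow Y$ over $X$ pulling $K$ back to $K_T$.

Choose real vector bundles $E_a\longrightarrow Y_a$ such that $E_a\oplus T(Y_a/X)$ is trivial. After adding a trivial summand, in which $C$ is embedded, $p_a$ lifts to an embedding $C\hookrightarrow E_a$. The two normal bundles are both stably inverse to $T(C/X)$. Adding further trivial summands, we can therefore identify them with one Euclidean bundle $\nu$ of positive rank. Choose tubular neighbourhoods $\nu\hookrightarrow E_a$ over $X$.

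Let $\widehat Y_a$ be the sphere bundle over $Y_a$ obtained by adding a point at infinity to each fibre of $E_a\oplus\bbR$. It contains $\nu\oplus\bbR$ as an open set. Remove the open unit disc bundle of $\nu\oplus\bbR$ from each $\widehat Y_a$ and glue the two resulting boundaries. This gives a closed manifold $Y$ with a submersion to $X$, and the fibres are connected.

The tautological isomorphism over $C$ extends to an isomorphism between the lifts of $K_1$ and $K_2$ to $\nu$, since their $\Hom$ is an ordinary line bundle trivialized on the zero section. Extend it to be constant in the $\bbR$ variable. The lifts of the $K_a$ to the two halves of $Y$ then glue to a twisted line bundle $K$.

Map $Y_a$ to the section at infinity of $\widehat Y_a$. For $c\in C$ map $\{c\}\times[0,1]$ to the path which comes in from infinity along the ray $\{(c,s);s\ge1\}$ in $\widehat Y_1$ and goes out along the same ray in $\widehat Y_2$. These rays lie over the points $p_a(c)$, and where they meet the gluing is the tautological one. So this map $T\longrightarrow Y$ pulls $K$ back to $K_T$.
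\end{proof}

\begin{proposition}\label{universal}
For each $m$ there is a model $(Y,K)$ from which every twisted line bundle over every manifold $M\longrightarrow X$ of dimension at most $m$ is induced. It can be chosen so that $T(Y/X)$ is stably trivial, has even rank and has a nowhere vanishing section.
\end{proposition}

\begin{proof}
Triangulate $M$ and take the open stars of the vertices of the barycentric subdivision. Grouping them by the dimension of the corresponding simplex covers $M$ by $m+1$ open sets, each a disjoint union of contractible open sets. Over each of these $f^*Y_0$ has a section and any two twisted line bundles are isomorphic. So $L$ is induced there from $(Y_0,K_0)$. Applying Lemma~\ref{glue} $m$ times gives a model which does not depend on $M$ or $L$.

The property persists when $Y$ is replaced by a bundle over it which has a section. Take the sphere bundle of $E\oplus\bbR^2$, where $E\oplus T(Y/X)$ is trivial, and then the product with $\bbS^1$ or with $\bbT^2$ according to parity.
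\end{proof}

A stable trivialization gives $T(Y/X)$ a spin structure. The $c_{ijk}$ are constant on the fibres, so $K$ has a unitary connection along them. Each $\bbZ_2$-graded vector bundle $\bbE$ over $Y$ therefore defines a projective family of Dirac operators $\eth_{K\otimes\bbE}$.

\begin{theorem}\label{onto}
If $\delta$ satisfies \eqref{new} there is a model $(Y,K)$, with even-dimensional spin fibres, such that every element of $\Kt^0(X;\cA)$ is $\inda(\eth_{K\otimes\bbE})$ for some $\bbZ_2$-graded vector bundle $\bbE$ over $Y$.
\end{theorem}

\begin{proof}
The group $\Kt^0(X;\cA)$ is finitely generated, by the Mayer-Vietoris sequence. By Lemma~\ref{cycles} below, each member of a finite generating set has the form $f_!(\eta\cdot[L])$. Here $f:O\longrightarrow X$ is the projection of an open subset of some $X\times\bbR^{2i}$, $L$ is a twisted line bundle over $O$ and $\eta\in\Kc^0(O)$.

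Take $\phi:Y\longrightarrow X$ and $K$ from Proposition~\ref{universal}, with $m$ the largest of the dimensions of these open sets. For each generator there is then a smooth map $g:O\longrightarrow Y$ with $\phi g=f$ and $g^*K\cong L$. The stable trivializations of $T(O/X)$ and $T(Y/X)$ give $g$ a K-orientation, and its relative dimension is even. By functoriality and the projection formula,
\[
f_!(\eta\cdot[L])=\phi_!\big(g_!(\eta)\cdot[K]\big).
\]
So the homomorphism $\Kt^0(Y)\ni[\bbE]\longmapsto\phi_!([\bbE]\cdot[K])$ is surjective.

Composing $\eth_{K\otimes\bbE}$ with Clifford multiplication by a unit vertical vector field makes it act on a single twisted bundle, so Theorem~\ref{index} applies to it. Its symbol is the product of $[\bbE]\cdot[K]$ with the spin Thom class of $T^*(Y/X)$. Its topological index is thus $\phi_!([\bbE]\cdot[K])$, up to a sign fixed by the orientation conventions, and the result follows.
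\end{proof}

\appendix

\section{Twisted K-classes from line bundles}\label{A.Snaith}

The next statement is a variant of the description of twisted K-theory by geometric cycles due to Wang \cite{W}, and is related to the universal coefficient theorem of Khorami \cite{Kh}. We derive the form needed above from Snaith's theorem \cite{Sn}. That theorem asserts that the tautological line bundle induces an isomorphism
\begin{equation}
\pi^s_*(\bbC\bbP^\infty_+)[b^{-1}]\longrightarrow\Kt^{-*}(\mathrm{pt}),
\label{Snaith}
\end{equation}
where the product on the left comes from the tensor product of lines and $b$ is the reduced class of $\bbC\bbP^1$.

\begin{lemma}\label{cycles}
Every element of $\Kt^0(X;\cA)$ is $f_!(\eta\cdot[L])$ for an open set $O\subset X\times\bbR^{2i}$ with projection $f$, a twisted line bundle $L$ over $O$ and a class $\eta\in\Kc^0(O)$.
\end{lemma}

\begin{proof}
Let $\cP\longrightarrow X$ be the bundle of lines in $H\otimes\ell^2$, patched by the $F_{ij}\otimes1$. Its fibres have the homotopy type of $\bbC\bbP^\infty$ and it carries a tautological twisted line bundle. Let $\cP_j$ be the bundle with fibres $\bbS^j\wedge(\cP_x)_+$. For a finite CW pair $(B,B')$ over $X$ let $h^q(B,B')$ be the direct limit over $j$ of the sets of vertical homotopy classes of maps over $X$
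\[
s:B\times\bbS^{j-q}\longrightarrow\cP_j
\]
which send $(B'\times\bbS^{j-q})\cup(B\times\infty)$ to the base points. This is fibrewise stable homotopy, a cohomology theory on pairs over $X$ \cite{CJ}.

The set $O$ on which $s$ avoids the base points is open in $(B\setminus B')\times\bbR^{j-q}$. On it $s$ gives a proper map $t:O\longrightarrow\bbR^j$ and a twisted line bundle $L$. Let $\eta\in\Kc^j(O)$ be the pull-back under $t$ of the generator of $\Kc^j(\bbR^j)$. Extending $\eta\cdot[L]$ from $O$ and desuspending defines
\[
\vartheta:h^q(B,B')\longrightarrow\Kt^q(B,B';\cA).
\]
This is natural and commutes with suspension, so it is a map of cohomology theories.

The tensor product of lines, with an isomorphism $\bbC^2\otimes\ell^2\cong\ell^2$, gives a map $\bbC\bbP^1\times\cP\longrightarrow\cP$ over $X$. Composing with the stable inclusion of the summand $\bbS^2$ in $\bbC\bbP^1_+$ gives a stable operation $b:h^q\longrightarrow h^{q-2}$. That inclusion pulls the tautological line bundle back to a Bott generator, so $\vartheta$ intertwines $b$ with Bott periodicity. Hence $\vartheta$ extends to a map of cohomology theories from $h^*[b^{-1}]$ to twisted K-theory. Over a point of $X$ it is \eqref{Snaith}. By induction over the cells and the five lemma it is an isomorphism for $B=X$, $B'=\emptyset$.

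Every element of $\Kt^0(X;\cA)$ therefore corresponds under periodicity to $\vartheta(s)$ for some $s$ with $q$ even. Suspending if necessary, $j$ is even too, and this is the assertion.
\end{proof}

\section{Examples}\label{A.examples}

We first show that the local coefficients in \eqref{new} cannot be removed by passing to a finite cover. Let $B$ be a closed manifold with fundamental group $\SL(3,\bbZ)$, and let $X\longrightarrow B$ be the associated flat bundle with fibre $\bbT^3$. Then $\pi_1(X)=\bbZ^3\rtimes\SL(3,\bbZ)$. The cocycle $(v,g)\longmapsto v$ defines $\alpha\in\Hh^1(X;\bbZ^3)$, where the coefficients carry the standard action. Put $\cL=\Lambda^2\bbZ^3$, which is dual to $\bbZ^3$ through the determinant, and set
\[
\beta=\alpha\wedge\alpha\in\Hh^2(X;\cL),\quad\delta=\langle\alpha\cup\beta\rangle.
\]
On $\bbT^3$ the class $\delta$ restricts to six times a generator. So it has infinite order, and by transfer this remains true on each finite cover. The group $\pi_1(X)$ has property (T) \cite[\S1.7]{BHV}, so no finite cover of $X$ has a non-zero integral 1-class. Thus on no finite cover is a non-zero multiple of $\delta$ a sum of products as in \eqref{old}. Nevertheless Theorems~\ref{classes} and~\ref{onto} apply to $\delta$.

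In the other direction, Mathai and Melrose \cite{MM2} showed that every 3-class on a closed oriented aspherical 3-manifold is carried by a small gerbe. This does not extend to all dimensions. Let $\Gamma$ be a torsion-free cocompact lattice in $\SL(3,\bbC)$ and let
\[
X=\Gamma\backslash\SL(3,\bbC)/\operatorname{SU}(3),
\]
a closed oriented aspherical manifold of dimension $8$. The isotropy representation is the adjoint representation of $\operatorname{SU}(3)$, so the Cartan 3-form defines a non-zero parallel form on $X$. This form is harmonic, and hence $\Hh^3(X;\bbZ)$ has elements of infinite order. By a theorem of Margulis \cite[Chapter IX]{Ma}, the first cohomology of a lattice in a simple linear Lie group of real rank at least two vanishes in every finite-dimensional representation of characteristic zero. So by Corollary~\ref{rigid} none of these elements is the twisting of a projective family.

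\end{document}
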